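\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{The regularity of the core of a local homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A surjective local homeomorphism $\phi$ of a compact metric space $Y$ gives rise to two $C^*$-algebras. One is the Deaconu--Renault algebra $C^*_r(\Gamma_\phi)$, and the other is its \emph{core} $C^*_r(R_\phi)$, the fixed point algebra of the gauge action. Carlsen and Thomsen showed in \cite{CT} that $C^*_r(\Gamma_\phi)$ is purely infinite when $Y$ has finite covering dimension and $\phi$ is strongly transitive and not injective. They deduced this from a regularity property of the core, namely that it is an AH-algebra with no dimension growth. A dynamical proof of their theorem has recently been given by Geffen, Hua and Kranz (\cite{GHK}).

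At the end of \cite{CT} the question is left open whether the core of such a map is always approximately divisible in the sense of Blackadar, Kumjian and R\o rdam (\cite{BKR}). There are good reasons to expect that it is. The matrix sizes in the core grow exponentially while the dimension of the spectrum stays fixed. Moreover, when $\phi$ is exact the core is simple, and then it is approximately divisible by a theorem of Elliott, Gong and Li (\cite{EGL}).

We show here that the answer is negative, and that neither exactness nor finite dimensionality can be omitted from the last statement. More precisely, we construct strongly transitive two-to-one local homeomorphisms $\phi:Y\to Y$ of each of the following kinds:
\begin{enumerate}
\item[1)] $Y$ is the Cantor set, and the image of the core in one of its representations contains a projection of rank one. In particular, the core is not approximately divisible.
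\item[2)] $Y$ is one-dimensional, and the core is the algebra of sections of a locally trivial bundle of simple infinite dimensional AF-algebras. It is $\mathcal Z$-stable, but it is not approximately divisible.
\item[3)] $\phi$ is exact, and the core is a simple AH-algebra with infinite radius of comparison. It is neither $\mathcal Z$-stable nor approximately divisible.
\end{enumerate}
The first example contradicts Proposition 6.8 of \cite{CT}, and we give the corrected statement. The main theorem of \cite{CT} is not affected.

The second example is the main result. By \cite{BKR}, the only obstruction to approximate divisibility of a unital AF-algebra is an abelian projection in a quotient. We find that a second obstruction appears as soon as the dimension is one. It is global, since it is not seen in any fibre of the bundle, and it comes from an integer valued $\Z^2$-cocycle which cannot be divided into positive parts. The third example is extremal: we show that the radius of comparison of the core of a non-injective exact map is always $0$ or $\infty$.

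All three maps are built from labelled binary trees. The idea of forcing minimality while leaving a fixed proportion of the coordinates free is taken from Villadsen (\cite{V}), Lindenstrauss and Weiss (\cite{LW}), and Giol and Kerr (\cite{GK}). The Chern class argument used for 3) is Villadsen's. For 2) we replace his spheres by a totally disconnected space of height functions. Cocycles of the type that occur here were studied by Schmidt in \cite{S}.

Our results are mainly counterexamples. They fall short of a dynamical characterization of the maps whose core is $\mathcal Z$-stable, of the kind now known for crossed products by minimal homeomorphisms and for simple AH-algebras with diagonal connecting maps (\cite{O}, \cite{EN}). That problem is not solved here.

\section{The core of a local homeomorphism}

Let $\phi:Y\to Y$ be a surjective local homeomorphism of a compact metric space. Set
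$$
R(\phi^n)=\{(y,y')\in Y\times Y:\ \phi^n(y)=\phi^n(y')\},\qquad R_\phi=\bigcup_n R(\phi^n).
$$
In the inductive limit topology $R_\phi$ is an \'etale equivalence relation, and $C^*_r(R_\phi)$ is the closure of the increasing union of the algebras $C^*_r(R(\phi^n))$. We write $H(y)$ for the $R_\phi$-class of $y$. The core has a canonical representation on $\ell^2(H(y))$ in which $C(Y)$ acts by multiplication.

The map $\phi$ is \emph{strongly transitive} when for every non-empty open $U\subseteq Y$ there is an $n$ with $\bigcup_{j=0}^n\phi^j(U)=Y$. It is \emph{exact} when $n$ can be chosen such that $\phi^n(U)=Y$. In the exact case every class $H(y)$ is dense, so the core is simple by Corollary 3.5 of \cite{CT}.

A separable unital $C^*$-algebra $A$ is \emph{approximately divisible} when for every finite set $F\subseteq A$ and every $\epsilon>0$ there is a unital $*$-homomorphism $\psi:M_2\oplus M_3\to A$ such that $\|[\psi(d),a]\|\le\epsilon\|d\|$ for all $a\in F$ and all $d$. This is equivalent to the definition in \cite{BKR}, because every integer $n\geq 2$ is a sum of $2$'s and $3$'s. Such an algebra is $\mathcal Z$-stable by \cite{TW}.

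We shall use the following special case of the path space of a topological graph. Let $X$ be a compact metric space and let $r_0,r_1:X\to X$ be continuous maps such that
\begin{equation}\label{onto}
X=r_0(X)\cup r_1(X).
\end{equation}
Let $W$ be the set of finite words in the letters $0$ and $1$, including the empty word $\emptyset$. For $v=v_1\cdots v_n\in W$, set $|v|=n$ and $r_v=r_{v_n}\circ\dots\circ r_{v_1}$. Define
$$
Y_X=\{(x_0,i_1,x_1,i_2,x_2,\dots):\ x_k\in X,\ i_k\in\{0,1\},\ x_{k-1}=r_{i_k}(x_k)\},
$$
and let $\sigma:Y_X\to Y_X$ be the map which deletes $x_0$ and $i_1$. Then $\sigma$ takes each of the two clopen sets $\{i_1=i\}$ homeomorphically onto $Y_X$, so it is a two-to-one local homeomorphism. The map $\pi:Y_X\to X$ which reads off $x_0$ is surjective by \eqref{onto}.

\begin{lemma}\label{trans}
Assume that for every non-empty open $U\subseteq X$ there is an $n$ such that each $x\in X$ has $r_v(x)\in U$ for some word $v$ with $|v|\le n$. Then $\sigma$ is strongly transitive. If $v$ can always be chosen with $|v|=n$, then $\sigma$ is exact.
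\end{lemma}

\begin{proof}
A non-empty open subset of $Y_X$ contains a set defined by prescribing $i_1,\dots,i_k$ and requiring that $x_k$ lies in a non-empty open set $U$. The image of this set under $\sigma^k$ is $\pi^{-1}(U)$. It remains to note that $\sigma^j(\pi^{-1}(U))$ consists of the points $y$ for which $r_v(\pi(y))\in U$ for some $v$ of length $j$.
\end{proof}

\begin{lemma}\label{limit}
$C^*_r(R_\sigma)$ is the inductive limit of the algebras $C(X,M_{2^n})$, $n\geq 0$, under the maps $a\mapsto\diag(a\circ r_0,a\circ r_1)$.
\end{lemma}

\begin{proof}
The $2^n$ inverse branches of $\sigma^n$ identify $C^*_r(R(\sigma^n))$ with $C(Y_X,M_{2^n})$. If $s_0,s_1$ are the inverse branches of $\sigma$, the inclusion into the next algebra becomes $a\mapsto\diag(a\circ s_0,a\circ s_1)$. Since $\pi\circ s_i=r_i\circ\pi$, the functions which factor through $\pi$ form an increasing sequence of copies of $C(X,M_{2^n})$ with the stated connecting maps. Their union contains all constant matrices. It also contains every continuous function of $(i_1,\dots,i_n,x_n)$, and hence a dense subalgebra of $C(Y_X)$. It is therefore dense.
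\end{proof}

When $X$ is totally disconnected it follows that $C^*_r(R_\sigma)$ is an AF-algebra, and that as an ordered group
\begin{equation}\label{K0}
K_0(C^*_r(R_\sigma))=\varinjlim\,(C(X,\Z),L),\qquad Lf=f\circ r_0+f\circ r_1 .
\end{equation}
A homeomorphism of $X$ which commutes with $r_0$ and $r_1$ induces a homeomorphism of $Y_X$ which commutes with $\sigma$, and hence an automorphism of the core. Lemma \ref{limit} and \eqref{K0} are equivariant for these actions.

In all our examples $X$ will be a closed subset of $\Omega^W$ for a compact metric space $\Omega$, and $(r_vx)(u)=x(vu)$. Thus $x$ is a binary tree with labels from $\Omega$, and $r_vx$ is its subtree at the vertex $v$.

\section{On the totally disconnected case}

\begin{lemma}\label{rankone}
Assume that $C\subseteq Y$ is clopen and that $C\cap H(y)=\{y\}$ for some $y\in Y$. Then $C^*_r(R_\phi)$ is not approximately divisible.
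\end{lemma}

\begin{proof}
In the representation on $\ell^2(H(y))$ the function $1_C$ is a projection $P$ of rank one. Approximate divisibility would give a unital representation of $M_2\oplus M_3$ on this space such that $\|uPu^*-P\|\le 1/4$ for the image $u$ of every unitary. The average of $uPu^*$ over the unitary group commutes with $M_2\oplus M_3$ and is within $1/4$ of $P$. Its spectral projection for $(1/2,1]$ has rank one, and this gives a character of $M_2\oplus M_3$. There is no such character.
\end{proof}

\begin{thm}\label{cantor}
There is a strongly transitive two-to-one local homeomorphism of the Cantor set whose core is not approximately divisible.
\end{thm}

\begin{proof}
For $l\geq 1$ let $\nu(l)$ be the exponent of the largest power of $2$ dividing $l$, and note that $\nu(l)<l$. Define $\theta\in\{0,1\}^W$ such that $\theta(v)=1$ if and only if $v\neq\emptyset$ and the last $\nu(|v|)$ letters of $v$ are $0$. Let $X$ be the closure of $\{r_v\theta: v\neq\emptyset\}$. It is mapped into itself by $r_0$ and $r_1$.

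Let $v\neq\emptyset$ and $h\in\mathbb N$, and choose $a$ with $2^a>|v|+h$. Suppose that $v'$ ends with $v$ and that $|v'|\equiv|v|$ modulo $2^a$. When $|u|\le h$ we have $\nu(|v'u|)=\nu(|vu|)<|vu|$, and hence $\theta(v'u)=\theta(vu)$. Any word can be extended to such a word $v'$ by adding at least one and at most $2^a+|v|$ letters. Passing to the closure, we see that for every $x\in X$ there is a word $w$ with $1\le|w|\le 2^a+|v|$ such that $r_wx$ agrees with $r_v\theta$ on all words of length at most $h$. Thus the compact set $r_0(X)\cup r_1(X)$ is dense in $X$, which gives \eqref{onto}, and $\sigma$ is strongly transitive by Lemma \ref{trans}.

The space $Y_X$ is totally disconnected, and it is infinite since it carries a two-to-one surjection. Strong transitivity then rules out isolated points, so $Y_X$ is a Cantor set.

For $0\le k\le n$, set $x^{n}_k=r_{0^{2^n-k}}\theta$. Then $x^n_{k-1}=r_0(x^n_k)$. For a word $u$ of length $k$ we have $x^n_k(u)=1$ if and only if $u=0^k$. By taking limits along a subsequence we get a point $y=(x_0,0,x_1,0,\dots)\in Y_X$ such that, when $|u|=k$,
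$$
x_k(u)=1\ \Longleftrightarrow\ u=0^k .
$$
Let $C=\{y'\in Y_X:\pi(y')(\emptyset)=1\}$. The points $y'$ with $\sigma^k(y')=\sigma^k(y)$ are indexed by the words $u$ of length $k$, in such a way that $\pi(y')(\emptyset)=x_k(u)$. Hence $C\cap H(y)=\{y\}$, and Lemma \ref{rankone} applies.
\end{proof}

The proof of Proposition 6.8 in \cite{CT} shows that a certain rank one projection belongs to every non-zero ideal of a primitive quotient, and concludes from this that the projection is full. This is the step which fails. The argument preceding it is valid, and it supplies one implication in the following corrected statement.

\begin{prop}
Assume that $Y$ is totally disconnected. Then $C^*_r(R_\phi)$ is approximately divisible if and only if no class $H(y)$ has an isolated point.
\end{prop}

\begin{proof}
The condition is necessary by Lemma \ref{rankone}. For the converse we follow \cite{CT}. The core is an AF-algebra, so if it is not approximately divisible, some quotient contains a non-zero abelian projection, by Proposition 4.1 of \cite{BKR}. This quotient is the algebra of the restriction of $R_\phi$ to a closed saturated set $F$. Since $F$ is totally disconnected, the projection is equivalent to $1_C$ for a non-empty clopen subset $C$ of $F$. Two distinct equivalent points of $C$ would make the corner defined by $1_C$ non-commutative. Hence $C\cap H(y)=\{y\}$ for every $y\in C$.
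\end{proof}

\section{Exact maps with free labels}

In this section $G$ is a countable group acting on a compact metric space $(\Omega,d)$, and we assume that the set $\Omega_0$ of points with finite orbit is dense. The group acts coordinatewise on $\Omega^W$, and this action commutes with $r_0$ and $r_1$.

A \emph{template} is a map $\theta:W\to\Omega_0\cup\{*\}$. The words $v$ with $\theta(v)=*$ are its \emph{holes}, and a \emph{filling} of $\theta$ is an element of $\Omega^W$ which agrees with $\theta$ outside the holes. Both $G$ and the maps $r_v$ act on templates, with the convention that $G$ fixes $*$.

\begin{prop}\label{template}
There are a template $\theta$ and a closed $G$-invariant set $X\subseteq\Omega^W$ satisfying \eqref{onto} such that
\begin{enumerate}
\item[i)] $X$ contains every filling of $\theta$,
\item[ii)] $\sigma:Y_X\to Y_X$ is exact, and
\item[iii)] for infinitely many $m$, at least two thirds of the words of length $m$ are holes of $\theta$.
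\end{enumerate}
\end{prop}

\begin{proof}
We construct templates $\theta_j$, each taking only finitely many values, and integers $m_j$. Let $\theta_0$ be constant equal to $*$, and let $m_0=0$.

Assume that $\theta_{j-1}$ and $m_{j-1}$ are given, and set
$$
\mathcal S_j=\{g\,r_v\theta_{j-1}:\ g\in G,\ v\in W\}.
$$
Consider the templates obtained from a member of $\mathcal S_j$ by putting points of $\Omega_0$ in all holes of length at most $j$. They form a $G$-invariant set, and each of them has a finite orbit. Since $\Omega$ is compact and $\Omega_0$ is dense, we can choose a finite $G$-invariant set $F_j$ of such templates with the following property:
\begin{equation}\label{dense}
\begin{split}
&\text{for each filling $x$ of a member of $\mathcal S_j$ there is a $p\in F_j$}\\
&\text{such that $d(p(u),x(u))<1/j$ whenever $|u|\le j$.}
\end{split}
\end{equation}
Choose $k_j\in\mathbb N$ and a surjection $c\mapsto p^j_c$ from $\{0,1\}^{k_j}$ onto $F_j$. Then choose an integer $n_j>\max\{j,m_{j-1}\}$ so large that
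\begin{equation}\label{large}
n_j>k_i+n_i+i+2\ \text{ for } 1\le i<j,\qquad (j+m_{j-1}+1)2^{-n_j}\le\tfrac13 2^{-j},
\end{equation}
and set $m_j=n_j+j+m_{j-1}$.

A \emph{$j$-marker} is a word $c10^{n_j}$ with $c\in\{0,1\}^{k_j}$. If $v$ contains no $j$-marker, set $\theta_j(v)=\theta_{j-1}(v)$. Otherwise write $v=v'c10^{n_j}u$, where the displayed $j$-marker is the one which ends last in $v$, and set $\theta_j(v)=p^j_c(u)$. This completes the induction. Since $\theta_j$ and $\theta_{j-1}$ agree on the words of length at most $n_j$, there is a template $\theta$ such that
\begin{equation}\label{agree}
\theta(v)=\theta_{j-1}(v)\quad\text{when } |v|\le n_j .
\end{equation}
Let $X$ be the closure of the set of all $g\,r_vx$, where $g\in G$, $v\in W$ and $x$ is a filling of $\theta$. It is invariant under $G$, $r_0$ and $r_1$, and i) holds.

We claim that for $1\le i\le j$ and every $v\in W$ there is a $g\in G$ such that
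\begin{equation}\label{claim}
\theta_j(v1c10^{n_i}u)=g\,p^i_c(u)\quad\text{for all } c\in\{0,1\}^{k_i}\text{ and }|u|\le i .
\end{equation}
Consider first the case $j=i$. No $i$-marker can end in $u$, because the letter $1$ which precedes its last $n_i$ letters would have to lie in the displayed block $0^{n_i}$. Hence \eqref{claim} holds with $g$ the neutral element.

Assume next that $j>i$ and that the claim holds for $j-1$. The word $w=1c10^{n_i}u$ begins with $1$ and is shorter than $n_j$, so no $j$-marker in $vw$ ends in $w$. If $v$ contains no $j$-marker, then $\theta_j(vw)=\theta_{j-1}(vw)$ and we are done. Otherwise $\theta_j(vw)=p(v''w)$, where $p\in F_j$ and $v''\in W$ depend only on $v$. The template $p$ agrees with some $g'r_{v'''}\theta_{j-1}$ outside the holes of the latter. By the induction hypothesis
$$
\theta_{j-1}(v'''v''w)=g\,p^i_c(u)\neq *
$$
for a $g$ which is independent of $c$ and $u$. Hence $\theta_j(vw)=g'g\,p^i_c(u)$, and the claim follows.

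By \eqref{agree} the claim also holds with $\theta$ in place of $\theta_j$. Since $F_i$ is finite and $G$-invariant, we conclude that every $x\in X$ has the following property, which passes to limits:
\begin{equation}\label{occurs}
\text{for each $p\in F_i$ there is a $c$ such that $x(1c10^{n_i}u)=p(u)$ whenever $|u|\le i$.}
\end{equation}
Let $U\subseteq X$ be non-empty and open. It contains a point $z=g\,r_vx$, with $x$ a filling of $\theta$. For some $h$ it also contains every $z'\in X$ such that $d(z'(u),z(u))<1/h$ whenever $|u|\le h$. Choose $j\geq h$ with $n_j\geq|v|+h$. By \eqref{agree}, $z$ agrees with a filling of $g\,r_v\theta_{j-1}$ on the words of length at most $h$. It follows from \eqref{dense} and \eqref{occurs} that every point of $X$ is mapped into $U$ by some $r_w$ with $|w|=k_j+n_j+2$. In particular $r_0(X)\cup r_1(X)$ is dense in $X$, which gives \eqref{onto}. Lemma \ref{trans} now gives ii).

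To obtain iii), set $\delta_j=\frac13(1-2^{-j})$. We show by induction that for every $v\in W$, the proportion of the words $u$ of length $m_j$ with $\theta_j(vu)\neq *$ is at most $\delta_j$. This is trivial when $j=0$. Let $j\geq 1$, and call $u$ \emph{bad} if it contains $0^{n_j}$. By \eqref{large} the proportion of bad words is at most $\frac13 2^{-j}$.

Write $u=u'u''$ with $|u'|=n_j+j$ and $|u''|=m_{j-1}$. We define a word $v^*$ which depends only on $vu'$. If $vu'$ contains no $j$-marker, set $v^*=vu'$. Otherwise its last $j$-marker $c10^{n_j}$ is followed by a word $v''$, and $p^j_c$ was obtained from some $g'r_{v'''}\theta_{j-1}$. In this case set $v^*=v'''v''$.

If $u$ is not bad, every $j$-marker in $vu$ ends before the $n_j$'th letter of $u$. It is therefore contained in $vu'$ and is followed there by more than $j$ letters. Consequently $\theta_j(vu)=*$ if and only if $\theta_{j-1}(v^*u'')=*$. By applying the induction hypothesis for each $u'$, we find that the proportion in question is at most $\delta_{j-1}+\frac13 2^{-j}=\delta_j$.

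Since $m_j<n_{j+1}$, the templates $\theta$ and $\theta_j$ agree on the words of length $m_j$. Thus iii) holds for each $m=m_j$.
\end{proof}

\section{The one-dimensional example}

\subsection{A cocycle which cannot be divided}

Let $e_1,e_2$ be the standard basis of $\Z^2$. In this section $\Omega$ is the totally disconnected compact space of \emph{height functions},
$$
\Omega=\{h:\Z^2\to\Z:\ h(0)=0,\ h(z+e_i)-h(z)\in\{0,1\}\text{ for all $z$ and $i=1,2$}\}.
$$
The group $G=\Z^2$ acts on it by $(S_zh)(w)=h(z+w)-h(z)$.

\begin{lemma}
The points with finite orbit are dense in $\Omega$.
\end{lemma}

\begin{proof}
Let $h\in\Omega$ and let $D\subseteq\Z^2$ be a finite set containing $0$. Set $\ell(z)=\max\{z_1,0\}+\max\{z_2,0\}$, and note that $h(z)\le h(b)+\ell(z-b)$ for all $z,b$. For $n\geq 1$, define
$$
h'(z)=\min\left\{h(b)+\ell(z-b-\lambda)+\tfrac12(\lambda_1+\lambda_2):\ b\in D,\ \lambda\in 2n\Z^2\right\}.
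$$
The minimum exists because $\ell(-\lambda)+\frac12(\lambda_1+\lambda_2)=\frac12(|\lambda_1|+|\lambda_2|)$. For the same reason it is attained at $\lambda=0$ when $z\in D$ and $n$ is large, and then $h'=h$ on $D$. A minimum of functions with increments in $\{0,1\}$ has increments in $\{0,1\}$, so $h'\in\Omega$. Finally $h'(z+\lambda)=h'(z)+\frac12(\lambda_1+\lambda_2)$ for $\lambda\in 2n\Z^2$, which shows that $S_\lambda h'=h'$.
\end{proof}

Let $\theta$ and $X$ be given by Proposition \ref{template}. We use $S$ also for the actions of $\Z^2$ on $X$ and $Y_X$. By a \emph{cocycle} we mean a pair $M=(M_1,M_2)$ of functions in $C(X,\Z)$ such that
\begin{equation}\label{cocycle}
M_1+M_2\circ S_{e_1}=M_2+M_1\circ S_{e_2}.
\end{equation}
The increments of the label at the root,
$$
N_i(x)=x(\emptyset)(e_i)\in\{0,1\},\qquad i=1,2,
$$
form a cocycle $N$. The operator $L$ from \eqref{K0} takes cocycles to cocycles, and
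\begin{equation}\label{LN}
(L^mN_i)(x)=\sum_{|v|=m}x(v)(e_i).
\end{equation}

\begin{prop}\label{rigid}
There is no $m$ for which $L^mN=2M+3M'$, where $M$ and $M'$ are cocycles with $M_1\geq 0$ and $M'_1\geq 0$.
\end{prop}

\begin{proof}
Assume that there is such an identity. By applying a power of $L$ we can arrange that $m$ is one of the numbers in iii) of Proposition \ref{template}. Let $V$ be the set of holes of $\theta$ of length $m$, and let $f=2^m-|V|$. Then $f<|V|$.

A \emph{row} is a family $E=(E_v)_{v\in V}$ of finite subsets of $\Z$. A \emph{move} replaces one element $a$ of one of the sets $E_v$ by $a-1$, and it is allowed when $a-1\notin E_v$. A \emph{wall system} is a sequence $A=(A(b))_{b\in\Z}$ of rows such that each $A(b+1)$ is equal to $A(b)$ or is obtained from it by a move. For $v\in V$, the function
$$
(a,b)\mapsto\#\{a'\in A_v(b):\ a'<a\}
$$
becomes an element $h_v\in\Omega$ when we subtract its value at $0$. Indeed, its increment at $(a,b)$ in the direction $e_1$ is $1$ when $a\in A_v(b)$, its increment in the direction $e_2$ is $1$ when $a\in A_v(b)\setminus A_v(b+1)$, and all other increments are $0$.

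Let $x_A\in X$ be the filling of $\theta$ which has $h_v$ at $v\in V$ and the zero function at all other holes. Let $x_0$ be the filling which has the zero function at every hole. Set
$$
\Delta_i(z)=M_i(S_zx_A)-M_i(S_zx_0),\qquad z\in\Z^2 .
$$
The functions $M_i$ are locally constant, so they depend on only finitely many values of finitely many labels. There is therefore a $\rho\in\mathbb N$, independent of $A$, such that $\Delta_i(a,b)$ is determined by $(a,b)$ and the sets
$$
A_v(b')\cap[a-\rho,a+\rho],\qquad v\in V,\ |b'-b|\le\rho .
$$
In particular, $\Delta_i(a,b)=0$ when all these sets are empty. By \eqref{cocycle},
$$
\Delta_1(a,b+1)-\Delta_1(a,b)=\Delta_2(a+1,b)-\Delta_2(a,b).
$$
Summing over $a$ shows that the finite sum $\sum_{a\in\Z}\Delta_1(a,b)$ is independent of $b$. We call it the \emph{flux} of $A$. For a row $E$ we let $\Phi(E)$ be the flux of the constant wall system $A(b)=E$.

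Suppose that $E'$ is obtained from $E$ by a move. Consider the wall system which is $E$ for $b\le 0$ and $E'$ for $b>0$. Its flux is $\Phi(E)$ when computed at $b<-\rho$, and it is $\Phi(E')$ when computed at $b>\rho$. Thus $\Phi(E)=\Phi(E')$. Two rows whose sets have the same cardinalities can be moved to a common row, so $\Phi(E)$ depends only on the numbers $|E_v|$.

Let $c_v\in\Z$ be the value of $\Phi$ on a row which has one element in $E_v$ and no other elements. We then have
\begin{equation}\label{linear}
\Phi(E)=\sum_{v\in V}c_v|E_v| .
\end{equation}
Indeed, it suffices to check this when all the elements of the row are more than $2\rho$ apart, and in that case each of them contributes separately to the flux.

Set $V_-=\{v\in V:c_v<0\}$. Let $E_v=\{1,\dots,n\}$ for $v\in V_-$, and let $E_v=\emptyset$ otherwise. By \eqref{linear}, $\Phi(E)\le-n|V_-|$. On the other hand, the sum which defines $\Phi(E)$ has at most $n+2\rho$ non-zero terms. The zero function is fixed by $S$, so \eqref{LN} shows that
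$$
2M_1(S_zx_0)\le(L^mN_1)(S_zx_0)\le f .
$$
Since $M_1\geq 0$, each of the terms is at least $-f/2$. Hence $n|V_-|\le(n+2\rho)f/2$ for all $n$, and we conclude that $|V_-|\le f/2$.

The same argument applied to $M'$ gives integers $c'_v$, of which at most $f/3$ are negative. By \eqref{LN} the corresponding integers for the cocycle $L^mN$ are all equal to $1$. Hence $2c_v+3c'_v=1$ for every $v\in V$, and one of $c_v$ and $c'_v$ must be negative. It follows that $|V|\le f/2+f/3$, which contradicts $f<|V|$.
\end{proof}

\subsection{The suspension}

To make the cocycle identity visible in a core, we let $S$ act as the holonomy of a bundle. The torus could serve as the base. To reach dimension one we use instead a Sierpi\'nski set in the torus, cf.\ \cite{BNW}, and we include its construction. Fix $\xi\in\R^2$ whose image generates a dense subgroup of $\T^2=\R^2/\Z^2$.

\begin{lemma}\label{base}
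There are a compact metric space $K$ with $\Dim K=1$, a minimal homeomorphism $T$ of $K$, and a continuous surjection $q:K\to\T^2$ with connected fibres such that $q(Tk)=q(k)+\xi$.
\end{lemma}

\begin{proof}
For $n\in\Z$, let $K_n$ be the compact surface obtained from $\T^2$ by replacing the point $n\xi$ with its circle of tangent directions. Let $K$ be the fibre product over $\T^2$ of all the $K_n$, with projection $q$. Each fibre of $q$ is a point or a circle. Translation by $\xi$ induces homeomorphisms $K_n\to K_{n+1}$, and hence a homeomorphism $T$ of $K$.

The point $n\xi$ can be approached in any given limiting direction through the complement of the countable set $\Z\xi$. Hence the one-point fibres are dense in $K$. A non-empty closed $T$-invariant set is mapped onto $\T^2$, so it contains all one-point fibres. Thus $T$ is minimal.

Let $\epsilon>0$. The space $K$ is the inverse limit of the compact surfaces $K^{(l)}$ obtained by blowing up the points $n\xi$ with $|n|\le l$. Choose $l$ and a smooth triangulation of $K^{(l)}$ such that the pre-image in $K$ of the union of the triangles through any point has diameter less than $\epsilon$. In the interior of each triangle, choose a point $n\xi$ with $|n|>l$. The radial projection from this point onto the boundary of the triangle extends continuously to the circle of directions. Together these projections define a continuous map from $K$ to the $1$-skeleton whose fibres have diameter less than $\epsilon$. Hence $\Dim K\le 1$, and equality holds because $K$ contains a circle.
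\end{proof}

Set $\widetilde K=\{(k,s)\in K\times\R^2:\ q(k)=s+\Z^2\}$. This is a covering space of $K$ with deck group $\Z^2$, and we write the action as $\kappa\mapsto\kappa+z$. The homeomorphism $\widetilde T(k,s)=(Tk,s+\xi)$ commutes with this action. Let
$$
Y=(Y_X\times\widetilde K)/\Z^2,\qquad z\cdot(y,\kappa)=(S_zy,\kappa+z),
$$
and let $\phi:Y\to Y$ be the map induced by $\sigma\times\widetilde T$. Set $B=C^*_r(R_\sigma)$. This is a simple infinite dimensional AF-algebra which contains $C(X)$ as the first algebra in the sequence of Lemma \ref{limit}. Let $\alpha$ be the action of $\Z^2$ on $B$ induced by $S$, so that $\alpha_z(g)=g\circ S_{-z}$ for $g\in C(X)$.

\begin{lemma}\label{bundle}
$\Dim Y=1$, the map $\phi$ is a strongly transitive two-to-one local homeomorphism, and
\begin{equation}\label{sections}
C^*_r(R_\phi)\simeq\left\{b\in C_b(\widetilde K,B):\ b(\kappa+z)=\alpha_z(b(\kappa))\text{ for all }\kappa\in\widetilde K,\ z\in\Z^2\right\}.
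\end{equation}
\end{lemma}

\begin{proof}
The space $Y$ is a locally trivial bundle over $K$ whose fibre $Y_X$ is totally disconnected. Hence $\Dim Y=1$. In suitable local trivializations $\phi$ is $\sigma\times T$, so it is a two-to-one local homeomorphism.

A non-empty open set $O\subseteq Y$ contains the image of a product $U\times\widetilde U$ of non-empty open sets. Let $U'$ be the image of $\widetilde U$ in $K$. Since $\sigma$ is exact, there is an $n_0$ such that $\phi^n(O)$ contains the whole part of $Y$ over $T^n(U')$ for every $n\geq n_0$. By minimality, finitely many of these sets $T^n(U')$ cover $K$. Thus $\phi$ is strongly transitive.

Because $T$ is injective, $R(\phi^n)=(R(\sigma^n)\times\widetilde K)/\Z^2$. A continuous function on this space is the same as an equivariant continuous map $\widetilde K\to C^*_r(R(\sigma^n))$, and convolution is computed pointwise on $\widetilde K$. This identifies $C^*_r(R(\phi^n))$ with the elements on the right-hand side of \eqref{sections} which take values in $C^*_r(R(\sigma^n))$. A partition of unity on $K$ shows that the union of these subalgebras is dense.
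\end{proof}

\begin{thm}\label{main}
There is a strongly transitive two-to-one local homeomorphism $\phi$ of a one-dimensional compact metric space such that
\begin{enumerate}
\item[1)] $C^*_r(R_\phi)$ is the algebra of sections of a locally trivial bundle whose fibre is a simple infinite dimensional AF-algebra,
\item[2)] $C^*_r(R_\phi)$ is $\mathcal Z$-stable, and
\item[3)] $C^*_r(R_\phi)$ is not approximately divisible.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi$ be the map in Lemma \ref{bundle}, so that 1) holds. The fibre $B$ is $\mathcal Z$-stable by \cite{JS}. By Theorem 4.6 of \cite{HRW}, a separable $C(K)$-algebra with $\mathcal Z$-stable fibres is $\mathcal Z$-stable when $K$ has finite dimension. This gives 2).

Assume, to reach a contradiction, that the algebra \eqref{sections} is approximately divisible. Let $Q\subseteq\widetilde K$ be the pre-image of $[0,1]^2\subseteq\R^2$. It is compact, and it is connected because it is mapped onto the square with connected fibres. Let $D\subseteq C(X)$ be the finite dimensional unital subalgebra generated by the four projections
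$$
N_1,\quad N_2,\quad N_2\circ S_{e_1},\quad N_1\circ S_{e_2}.
$$
For each projection $P\in D$ and each $\kappa\in Q$ there is an element of \eqref{sections} which is constant equal to $P$ in a neighbourhood of $\kappa$. Finitely many of these neighbourhoods cover $Q$. For any $\epsilon>0$ we can therefore find a unital $*$-homomorphism $\psi$ from $M_2\oplus M_3$ to the algebra \eqref{sections} such that
\begin{equation}\label{commute}
\|[\psi(d)(\kappa),P]\|\le\epsilon\|d\|
\end{equation}
for all $d$, all $\kappa\in Q$ and all projections $P\in D$. Let $p$ and $p'$ be the images under $\psi$ of minimal projections in $M_2$ and $M_3$, respectively.

Take $\epsilon$ small, in a way which depends only on the dimension of $D$. By \eqref{commute}, the element $Pp(\kappa)P$ is close to a projection. Let $\mu(P)\in K_0(B)^+$ be the class of its spectral projection for $(1/2,1]$. This projection depends continuously on $\kappa$, so $\mu(P)$ is the same for all $\kappa$ in the connected set $Q$. Define $\mu'(P)$ in the same way from $p'$.

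If $P_1$ and $P_2$ are orthogonal, the sum of their spectral projections is close to that of $P_1+P_2$. Hence $\mu$ and $\mu'$ extend to additive maps on the group of integer valued functions in $D$. Moreover, $d\mapsto P\psi(d)(\kappa)P$ is close to a unital $*$-homomorphism $M_2\oplus M_3\to PBP$, so
\begin{equation}\label{23}
2\mu(P)+3\mu'(P)=[P].
\end{equation}

Choose $\kappa\in Q$ over $0\in\R^2$. Then $\kappa+e_i\in Q$, and
$$
\alpha_{-e_i}\big(N_j\,p(\kappa+e_i)\,N_j\big)=(N_j\circ S_{e_i})\,p(\kappa)\,(N_j\circ S_{e_i}).
$$
It follows that $\mu(N_j\circ S_{e_i})=(\alpha_{-e_i})_*\mu(N_j)$ when $\{i,j\}=\{1,2\}$. By applying $\mu$ to the cocycle identity for $N$ we obtain
\begin{equation}\label{Kcocycle}
\mu(N_1)+(\alpha_{-e_1})_*\mu(N_2)=\mu(N_2)+(\alpha_{-e_2})_*\mu(N_1),
\end{equation}
and the same identity holds for $\mu'$.

By \eqref{K0}, the classes $\mu(N_i)$ and $\mu'(N_i)$ are represented at some stage $m$ by non-negative functions $M_i,M'_i\in C(X,\Z)$. After increasing $m$ we may assume that \eqref{Kcocycle}, its analogue for $\mu'$, and \eqref{23} for $P=N_1,N_2$ all hold at this stage. Then $M$ and $M'$ are non-negative cocycles and $2M+3M'=L^mN$. This contradicts Proposition \ref{rigid}.
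\end{proof}

By Proposition 6.3 of \cite{CT}, the core in Theorem \ref{main} has no dimension growth. We therefore obtain the following, which shows that the characterization of approximately divisible AF-algebras in \cite{BKR} does not extend to AH-algebras, and that simplicity cannot be replaced by $\mathcal Z$-stability in the theorem of \cite{EGL}.

\begin{cor}
There is a $\mathcal Z$-stable unital AH-algebra with no dimension growth which is not approximately divisible, although all its primitive quotients are isomorphic to one simple infinite dimensional AF-algebra. It can be chosen as an inductive limit of homogeneous algebras with one-dimensional spectra.
\end{cor}

\section{The simple cores}

Let $A$ be a simple unital nuclear $C^*$-algebra with a tracial state. For a tracial state $\tau$ and $a\in M_\infty(A)_+$, set $d_\tau(a)=\lim_n(\tau\otimes\operatorname{Tr})(a^{1/n})$. A number $r\geq 0$ is a \emph{comparison bound} when $a$ is Cuntz subequivalent to $b$ whenever $d_\tau(a)+r<d_\tau(b)$ for all $\tau$. The infimum of the comparison bounds is the \emph{radius of comparison} $\rc(A)\in[0,\infty]$, introduced in \cite{To}. By \cite{R} it is zero when $A$ is $\mathcal Z$-stable.

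\begin{prop}
Assume that $\phi$ is exact and not injective. Then the radius of comparison of $C^*_r(R_\phi)$ is either $0$ or $\infty$.
\end{prop}

\begin{proof}
Set $A=C^*_r(R_\phi)$. Let $V_\phi\in C^*_r(\Gamma_\phi)$ be the canonical isometry from Section 4 of \cite{CT}, and set $p=V_\phi V_\phi^*\in A$. Since $\phi$ is a local homeomorphism, both $V_\phi AV_\phi^*$ and $V_\phi^*AV_\phi$ are contained in $A$. Hence $A\simeq pAp$. Since $\phi$ is not injective, $p\neq 1$. The tracial states of the simple algebra $A$ are faithful and form a non-empty compact set, so $\delta=\max_\tau\tau(p)<1$.

Let $r$ be a comparison bound for $A$, and hence for $pAp$. The projection $p$ is full. Thus every element of $M_\infty(A)_+$ is Cuntz equivalent to one in $M_\infty(pAp)_+$, and the tracial states of $pAp$ are the restrictions of the functionals $\tau/\tau(p)$. It follows that $\delta r$ is also a comparison bound for $A$. Therefore $\rc(A)\le\delta\rc(A)$.
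\end{proof}

\begin{thm}
There is an exact two-to-one local homeomorphism of a compact metric space whose core is a simple AH-algebra with infinite radius of comparison. In particular, the core is neither $\mathcal Z$-stable nor approximately divisible.
\end{thm}

\begin{proof}
Apply Proposition \ref{template} with $\Omega=S^2$ and $G$ the trivial group, and set $A=C^*_r(R_\sigma)$. This is a simple AH-algebra by exactness and Lemma \ref{limit}. Let $\eta_v$ be the pull-back of the Hopf line bundle under the map $X\ni x\mapsto x(v)$.

Fix $k\geq 1$. Let $P$ and $P'$ be projections in $M_\infty(C(X))\subseteq M_\infty(A)$ which represent $\bigoplus_{|v|=k}\eta_v$ and the trivial bundle of rank $2^{k-1}$, respectively. Then $d_\tau(P)-d_\tau(P')=2^{k-1}$ for every tracial state $\tau$. It suffices to show that $P'$ is not equivalent to a subprojection of $P$, since this implies that $\rc(A)\geq 2^{k-1}$.

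Assume that it is. Then the same is true over $C(X,M_{2^n})$ for all large $n$. Since $r_u^*\eta_v=\eta_{uv}$, the bundle $\bigoplus_{|v|=m}\eta_v$ contains a trivial sub-bundle of rank $2^{m-1}$ for all large $m=n+k$. Choose such an $m$ as in iii) of Proposition \ref{template}, and let $V$ be the set of holes of length $m$.

By putting a fixed point of $S^2$ in all the other holes we get a continuous map $(S^2)^V\to X$. The pull-back of $\bigoplus_{|v|=m}\eta_v$ under this map is the direct sum of a trivial bundle and one Hopf bundle for each factor. Its Chern class of degree $2|V|$ is the product of the generators of the second cohomology groups of the factors, so it is not zero. A complement of the trivial sub-bundle has the same Chern classes. But its rank is $2^{m-1}<\frac23 2^m\le|V|$, which is a contradiction.
\end{proof}

\end{document}
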